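# Modular Gossip on Graphs: Asynchronous Decentralized Optimization at the Speed of Flooding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rates of gossip-based optimization methods depend on the mixing time of the network. This can be far larger than the flooding time $D$, the time information needs to travel between any two of the $n$ nodes. Known methods that run at the speed of flooding either need a stable topology or put $n$ vectors in each message. We show that neither is necessary. Modular Gossip is a deterministic protocol that computes the exact sum of $n$ vectors in time $O(D\log n)$ on any directed, time-varying, lossy and asynchronous network. In dimension $d\ge n$, it sends and stores $O(\log n)$ vectors. The factor $\log n$ is optimal among linear protocols, and the message size is optimal up to logarithms. As a consequence, smooth strongly convex problems with condition number $\kappa\ge\log^2 n$ are solved in time $O(D\sqrt\kappa\log(1/\varepsilon))$, which matches the lower bound for fixed networks with unlimited messages. On connected time-varying graphs, we also improve the quadratic time of averaging in every dimension.

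## 1 Introduction

We study the minimization of an average of $n$ functions, each known to one node of a network. Links may appear and disappear, work in one direction only, lose messages or delay them.

The standard tool in this setting is gossip, in which each node repeatedly combines its vector with those of its neighbors. Gossip needs one vector per message and no routing. Koloskova et al. (2020) analyze it under a general mixing assumption. Even, Koloskova and Massoulié (2023) extend this analysis to asynchronous computations and ask which speed can be reached under given communication delays. These rates depend on a mixing time. On two cliques joined by one edge, Metropolis gossip needs about $n^2$ rounds, although a message crosses the network in three.

Flooding has no such slowdown. It works by making copies, however, and a sum is sensitive to copies. Once a gradient has entered two overlapping partial sums, adding them counts it twice. A spanning tree avoids this, but only if its links remain available. Keeping the gradients separate also avoids it, at a cost of $n$ vectors per message.

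This paper shows that sums, and hence distributed gradient methods, can run at essentially the speed of flooding with small messages and no stability assumption.

### 1.1 Contributions

**(i)** We introduce **Modular Gossip**, which computes exact sums in the time of $O(\log n)$ floods on every execution, even against an adaptive adversary (Theorem 1). It needs no knowledge of the topology, the degrees or the delays. Its messages and memory are $O(\log n)$ vectors and a header of $O(n\log^2n)$ bits.

**(ii)** We prove two **lower bounds** (Theorem 2). Linear protocols with few registers need $\Omega(\log n)$ floods. Any deterministic protocol that uses polylogarithmically many floods needs $\tilde\Omega(d+n)$ bits per message, so the header cannot be removed.

**(iii)** We obtain **optimization rates that do not involve the mixing time**. The strongly convex rate is optimal up to a constant when $\kappa\ge\log^2n$ (Theorem 3). The stochastic rates need no bound on data heterogeneity and no sampling assumption on the nodes (Theorem 4).

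**(iv)** On **connected time-varying graphs** fixed in advance, a randomized variant takes $\tilde O(n+n^{4/3}d^{-2/3})$ rounds with messages of $\tilde O(d)$ bits (Theorem 5). This is subquadratic even for scalars, and nearly linear for $d\ge\sqrt n$.

### 1.2 Related works

**Gossip on changing graphs.** Averaging on connected undirected graph sequences takes $\tilde O(n^2)$ rounds (Nedić et al., 2009), which is tight for memoryless rules (Olshevsky and Tsitsiklis, 2011). Olshevsky (2017) obtains linear time on fixed graphs, leaving the time-varying case open. On directed sequences, the worst-case bounds for push-sum are exponential in $n$ (Nedić and Olshevsky, 2015).

Kovalev et al. (2021) prove that the worst-case complexity in terms of the gossip condition number $\chi$ is $\chi\sqrt\kappa\log(1/\varepsilon)$. The flooding time of their hard networks is also of order $\chi$, so there is no conflict with our results. Recent optimal stochastic rates for fixed graphs are likewise stated through the spectral gap (Kluger et al., 2026).

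**Routing under delays.** Methods based on trees replace the spectral gap by distances or cuts (Scaman et al., 2017; Tyurin and Richtárik, 2024; Tyurin, 2026). Their guarantees depend on the delays of links chosen beforehand. Even et al. (2021) treat heterogeneous delays by gossip, with rates given by a weighted Laplacian.

**Aggregation in dynamic networks.** Kuhn et al. (2010) compute exact aggregates in $O(n^2)$ rounds with short messages. Jahja and Yu (2020) are faster when a connected subgraph stays stable over long windows. Duplicate-insensitive sketches run at flooding speed, but their size grows as $\varepsilon^{-2}$ for relative error $\varepsilon$ (Mosk-Aoyama and Shah, 2008). Network coding delivers all $n$ inputs in $O(n)$ rounds, and the receivers store them all (Haeupler, 2011). Kuhn and Oshman (2011) and Chen et al. (2014) prove lower bounds for aggregation in directed and in failure-prone networks.

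**Techniques we build on.** Coefficient headers, and the choice of coefficients that avoid cancellations, come from network coding (Ho et al., 2006; Jaggi et al., 2005). Mai and Abed (2016) use a header to correct gossip weights on a fixed directed graph. Our residual correction is analogous to $p$-adic lifting for linear systems (Dixon, 1982). To our knowledge, its use for aggregation is new.

## 2 Modular Gossip Algorithmic Framework

### 2.1 Asynchronous executions

The nodes are $\mathcal V=\{1,\dots,n\}$, with $n\ge2$. Each node knows $n$ and its own label, and exposes a current *message*. A *delivery* gives a node the message that another node exposed at some earlier time. The receiver processes it atomically, and the sender is not notified.

An adversary that sees all states chooses the deliveries, finitely many in any bounded interval. Messages may therefore be lost, repeated, delayed or reordered. A *journey* is a chain of deliveries, each sent no earlier than the processing of the previous one.

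**Definition 1 (Flood).** A time interval is a *flood* if it contains a journey from every node to every other node.

We measure time in consecutive floods, which may have different lengths.

**Notations.** We set $\ell=\lceil\log_2(n+1)\rceil$, $Q=2^{3\ell}$ and $\mathbb Z_Q=\mathbb Z/Q\mathbb Z$. Standard basis vectors are $e_1,e_2,\dots$. For $H\in\mathbb Z_Q^{\ell\times n}$, $\operatorname{supp}H$ is the set of columns of $H$ that contain an odd entry.

Let $\mathbb F$ be the field with $2^\ell$ elements, identified with $\{0,1\}^\ell$ by a basis. For $\gamma\in\mathbb F$, $M_\gamma$ is the $0/1$ matrix of multiplication by $\gamma$, read as a matrix over $\mathbb Z_Q$. The symbols $\tilde O$ and $\tilde\Omega$ hide powers of $\log n$.

### 2.2 The algorithm

Node $v$ holds $x_v\in\mathbb Z^d$. We first assume that the entries have absolute value below $2^\ell$; longer entries will be split into digits.

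Each node keeps a residual $z_v\in\mathbb Z_Q^d$, the part of its input not yet accounted for. Its message consists of a phase number $r$, a feedback vector $c\in\mathbb Z_Q^n$, a header $H\in\mathbb Z_Q^{\ell\times n}$ and a payload $Y\in\mathbb Z_Q^{\ell\times d}$. The rows of $Y$ are linear combinations of the residuals, and $H$ records their coefficients.

> **Algorithm 1: Modular Gossip** (vector arithmetic is modulo $Q$)
>
> 1. **Start.** Node $v$ sets $z_v=x_v$ and enters phase 1 with feedback $c=0$. Node 1 also sets $s=0$, and $\lambda_v=0$ for all $v$.
> 2. **On entering a phase** with feedback $c$, node $v$ sets $z_v\leftarrow(1-c_v)z_v$. It then sets $H\leftarrow e_1e_v^\top$ and $Y\leftarrow e_1z_v^\top$.
> 3. **On receiving** $(r',c',H',Y')$, a node ignores the message if $r'<r$. If $r'>r$, it first enters phase $r'$ with feedback $c'$. It then takes the first $\gamma\in\mathbb F$ such that $\operatorname{supp}(H+M_\gamma H')=\operatorname{supp}H\cup\operatorname{supp}H'$, and sets
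> $$H\leftarrow H+M_\gamma H',\qquad Y\leftarrow Y+M_\gamma Y'.$$
> 4. **When node 1 has** $\operatorname{supp}H=\mathcal V$, it chooses $a\in\{0,1\}^\ell$ to maximize the sum of $2^{-\lambda_v}$ over the odd coordinates $v$ of $H^\top a$. It sets $c=H^\top a$ and $s\leftarrow s+Y^\top a$, and increments $\lambda_v$ for each odd $c_v$. It then enters the next phase with feedback $c$.
> 5. **After phase $10\ell$,** node 1 floods the representative of $s$ with entries in $[-Q/2,Q/2)$.

Node 1 coordinates the phases, but its messages and memory are of the same order as those of any other node.

### 2.3 Why the arithmetic is modular

In each phase, node 1 obtains a combination $\sum_vc_vz_v$ whose coefficients depend on the journeys that happened to occur. It keeps this combination, and node $v$ remains responsible for $(1-c_v)z_v$.

Over the reals, $c_v$ is a weighted count of journeys and may be tiny or huge. The residual may then stagnate or grow. Modulo $2^{3\ell}$, no multiplier can undo earlier progress. Each odd $c_v$ makes $z_v$ divisible by one more power of two, and after $3\ell$ such phases the residual is zero.

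It therefore suffices to make about half of the coefficients odd. This can be done online, whatever the topology.

### 2.4 Some networks covered

**Time-varying directed graphs.** If the graph of each round is strongly connected, any $n-1$ rounds form a flood, since a flooded message gains a node in each round.

**Ergodic mixing.** Suppose, as in Even et al. (2023), that the gossip matrices preserve averages and that each window of $k_\rho$ steps contracts the mean-square disagreement by $(1-\rho)^2$, given the past. Their product $W$ over $j$ windows satisfies
$$\mathbb E\|W-\tfrac1n\mathbf 1\mathbf 1^\top\|_F^2\le n(1-\rho)^{2j}.$$
If these windows are not a flood, an entry of $W$ vanishes and the squared norm is at least $n^{-2}$. A flood thus takes $O(k_\rho\rho^{-1}\log n)$ steps in expectation, and may take far fewer.

**Blocking links with heterogeneous delays.** Suppose that a call on edge $e$ starts and completes within every interval of length $t_e$, possibly after waiting for busy endpoints. Then any interval as long as the diameter for the weights $(t_e)$ is a flood. Slow links are bypassed without being identified.

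## 3 Assumptions and Notations

We minimize $f=\frac1n\sum_vf_v$ on $\mathbb R^d$ from a common starting point $x^0$. We write $f^*=\inf f$, and we assume that a bound $\Delta\ge f(x^0)-f^*$ is known. In the convex case, $x^*$ is a minimizer and $R\ge\|x^0-x^*\|$.

**Assumption 1 (Flooding time).** Every interval of length $D$ is a flood.

**Assumption 2 (Computations).** Node $v$ computes a gradient in time at most $\tau_v$, and $\tau=\max_v\tau_v$. It keeps relaying while it computes, and it may abandon a computation. Other local operations are exact and instantaneous.

The algorithms know neither $D$ nor the $\tau_v$.

**Assumption 3 (Noise).** Each stochastic gradient of $f_v$ uses a fresh sample, is unbiased, and has variance at most $\sigma^2$, where $\sigma>0$.

**Heterogeneous and homogeneous settings.** In the heterogeneous setting, the $f_v$ are unrelated, and we put $t(B)=\tau\lceil B/n\rceil$. In the homogeneous setting, all $f_v$ equal $f$ and the timing of the execution is independent of the samples. We then put
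$$t(B)=\min\Big\{t:\sum_v\lfloor t/\tau_v\rfloor\ge B\Big\}.$$
In both settings, $t(B)$ bounds the time needed to produce a batch of $B$ gradients.

**Precision.** Gradients are rounded to a grid $\delta\mathbb Z^d$, with a polynomially small $\delta$ given in the proofs. We write $w$ for the largest bit length of the resulting integers. It is logarithmic in the size of the gradients and in $1/\delta$. All our rates account for this rounding.

## 4 General Analysis

We begin with the main result. All proofs are in the Appendix.

**Theorem 1 (Exact sums).** *Let $x_1,\dots,x_n\in\mathbb Z^d$ have entries of at most $w$ bits. On every execution of Modular Gossip, all nodes know $\sum_vx_v$ after $20\ell+1$ consecutive floods. Each message, and the memory of each node, has*
$$O\big(d(w+\log n)\log n+n\log^2n\big)\ \text{bits}.$$
*If only $k$ nodes, known to all, have inputs, then the last term is $k\log^2n$.*

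For $d\ge n$ and $w\ge\log n$, a message is as long as $O(\log n)$ input vectors. If $d\ge n\log n$, we may also process the coordinates in $\ell$ successive groups. Messages then have the size of $O(1)$ vectors, as in ordinary gossip, and the sum takes $O(\log^2n)$ floods.

Any method that alternates local computations with global sums can therefore be run on any execution, with exactly the iterates of its centralized fixed-point version.

For the lower bounds, call a deterministic protocol *$p$-linear* over a finite commutative ring $\mathcal A$ if it has the following form. Besides its input, each node stores $p$ vectors of $\mathcal A^d$ and unlimited side information that does not depend on the input values. It updates these vectors, and forms its output, by taking linear combinations of its input, its stored vectors and the received vectors. The scalar coefficients are functions of the side information. Algorithm 1 is $(\ell+2)$-linear over $\mathbb Z_Q$.

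**Theorem 2 (Lower bounds).** *There are absolute constants $c_0,C>0$ with the following properties.*

**1.** *If $N=n/(p\log|\mathcal A|)\ge C$, then every $p$-linear protocol for the sum needs at least $c_0\log N$ floods on some execution.*

**2.** *If $n\ge C$, then every deterministic protocol that sums $n$ vectors of $\{0,1\}^d$ within $T$ floods on all executions uses messages of at least $c_0(d+n)/T$ bits.*

The logarithm in Theorem 1 is thus necessary for linear protocols, even with $n^{0.9}$ registers. In optimization it can nevertheless be amortized. We compute an exact sum only about once in $\log n$ iterations, and use sampled gradients in between.

**Theorem 3 (Strongly convex rate).** *Let each $f_v$ be convex and $L$-smooth, let $f$ be $\mu$-strongly convex, and put $\kappa=L/\mu$. Under Assumptions 1 and 2, with exact gradients and $\varepsilon\le\Delta/2$, all nodes obtain a point $y$ with $\mathbb Ef(y)-f^*\le\varepsilon$ in expected time*
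$$O\Big((D+\tau)\big(\sqrt\kappa+\log n\big)\log\frac\Delta\varepsilon\Big).$$
*Messages have the size given in Theorem 1, plus an iteration counter.*

Scaman et al. (2017) prove the lower bound $\Omega((D+\tau)\sqrt\kappa\log(1/\varepsilon))$ on fixed paths, in high dimension and with unlimited messages. Their argument covers zero-respecting methods, which use a coordinate only after it has appeared in a gradient. Our method is of this type. For $\kappa\ge\log^2n$, the worst directed, asynchronous and changing network is therefore no harder than a fixed path with the same flooding time, up to a constant.

**Theorem 4 (Stochastic rates).** *Let $f$ be $L$-smooth and let Assumptions 1–3 hold. In both settings, the following guarantees are reached in time $O\big(K(D\log n+t(B))\big)$.*

**1.** *We obtain $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon$, with $K=\lceil4L\Delta/\varepsilon\rceil$ and $B=\lceil4\sigma^2/\varepsilon\rceil$.*

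**2.** *If $f$ is convex, we obtain $\mathbb Ef(\hat x)-f^*\le\varepsilon$, with $K=\lceil C\sqrt{LR^2/\varepsilon}\rceil$ and $B=\lceil C\sigma^2R^2/(K\varepsilon^2)\rceil$, where $C$ is an absolute constant.*

*Messages have the size given in Theorem 1, plus an iteration counter and, in the homogeneous setting, $n$ counters bounded by $B$.*

In the heterogeneous non-convex case, for $\varepsilon\le L\Delta$, the time is
$$O\Big(\frac{L\Delta}{\varepsilon}(D\log n+\tau)+\frac{\tau\sigma^2L\Delta}{n\varepsilon^2}\Big).$$
With unit computation times, this matches the fixed-network lower bound of Lu and De Sa (2021) up to the factor $\log n$. In the homogeneous case, slow computations do not delay the method, because $t(B)$ is determined by the fast nodes.

## 5 Applications

### 5.1 Better rates on time-varying graphs

Table 1 compares ways to compute one high-accuracy sum when the graph changes in every round. Each earlier method loses a polynomial factor or more in some column.

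| Method | Graphs | Rounds | Vectors per message | Vectors in memory |
|---|---|---|---|---|
| Metropolis gossip | undirected | $n^2$ | 1 | 1 |
| Push-sum | directed | exponential in $n$ | 1 | 1 |
| Flooding the inputs in turn | directed | $nD$ | 1 | 1 |
| Flooding the inputs together | directed | $D$ | $n$ | $n$ |
| Network coding | undirected | $n$ | 1 | $n$ |
| **Theorem 1** | **directed** | $D$ | **1** | **1** |

*Table 1: Worst-case guarantees for (strongly) connected graph sequences and $d\ge n$, without logarithmic factors. Here $D\le n-1$.*

For strongly convex problems, accelerated gossip needs up to $n^2\sqrt\kappa\log(1/\varepsilon)$ rounds on such undirected sequences. Theorem 3 gives $O(n(\sqrt\kappa+\log n)\log(1/\varepsilon))$ rounds, on directed sequences as well.

### 5.2 Subquadratic averaging in every dimension

When $d$ is much smaller than $n$, the header dominates the message. On undirected graphs, we can shorten it by first gathering the inputs at a few random nodes. Random walks towards random centers were used for token dissemination by Ahmadi et al. (2019).

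**Theorem 5.** *Let $G_1,G_2,\dots$ be connected undirected graphs on $\mathcal V$, fixed before the execution. Suppose that the nodes share random bits and that neighbors can exchange a constant number of messages in round $t$ along $G_t$. With probability at least $1-1/n$, all nodes learn the exact sum in*
$$O\big((n+n^{4/3}d^{-2/3})\log^3n\big)\ \text{rounds},$$
*with messages of $O(d(w+\log n)\log n)$ bits.*

For $d\ge\sqrt n$, this is optimal up to logarithms, since a path requires $n-1$ rounds. For scalars, it gives $\tilde O(n^{4/3})$ rounds. We know of no earlier subquadratic bound for exact sums with messages of this size.

## Conclusion

The mixing time is not an intrinsic cost of optimizing over an asynchronous, changing network with small messages. A logarithmic number of floods suffices for an exact sum, and a constant number suffices on average for each iteration of an accelerated method.

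Our protocols use node labels and a coordinator, and every node must remain reachable. We prove the logarithmic lower bound only for linear protocols, and we do not know whether the exponent $4/3$ in Theorem 5 is optimal.

## References

- M. Ahmadi, F. Kuhn, S. Kutten, A. R. Molla, G. Pandurangan. The communication cost of information spreading in dynamic networks. *ICDCS*, 2019.
- Z. Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. *STOC*, 2017.
- A. Blokhuis. On the Sperner capacity of the cyclic triangle. *J. Algebraic Combin.*, 1993.
- B. Chen, H. Yu, Y. Zhao, P. Gibbons. The cost of fault tolerance in multi-party communication complexity. *J. ACM*, 2014.
- J. Dixon. Exact solution of linear equations using p-adic expansions. *Numer. Math.*, 1982.
- M. Even, H. Hendrikx, L. Massoulié. Asynchronous speedup in decentralized optimization. arXiv:2106.03585, 2021.
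- M. Even, A. Koloskova, L. Massoulié. Asynchronous SGD on graphs: a unified framework for asynchronous decentralized and federated optimization. arXiv:2311.00465, 2023.
- B. Haeupler. Analyzing network coding gossip made easy. *STOC*, 2011.
- T. Ho et al. A random linear network coding approach to multicast. *IEEE Trans. Inf. Theory*, 2006.
- S. Jaggi et al. Polynomial time algorithms for multicast network code construction. *IEEE Trans. Inf. Theory*, 2005.
- I. Jahja, H. Yu. Sublinear algorithms in T-interval dynamic networks. *SPAA*, 2020.
- N. Kluger, A. Attia, T. Koren. Near-optimal decentralized stochastic convex optimization over networks. arXiv:2606.04757, 2026.
- A. Koloskova, N. Loizou, S. Boreiri, M. Jaggi, S. Stich. A unified theory of decentralized SGD with changing topology and local updates. *ICML*, 2020.
- D. Kovalev, E. Gasanov, A. Gasnikov, P. Richtárik. Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks. *NeurIPS*, 2021.
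- D. Kovalev, S. Horváth, P. Richtárik. Don't jump through hoops and remove those loops: SVRG and Katyusha are better without the outer loop. *ALT*, 2020.
- F. Kuhn, N. Lynch, R. Oshman. Distributed computation in dynamic networks. *STOC*, 2010.
- F. Kuhn, R. Oshman. The complexity of data aggregation in directed networks. *DISC*, 2011.
- G. Lan. An optimal method for stochastic composite optimization. *Math. Program.*, 2012.
- Y. Lu, C. De Sa. Optimal complexity in decentralized training. *ICML*, 2021.
- V. S. Mai, E. Abed. Distributed optimization over weighted directed graphs using row stochastic matrix. *ACC*, 2016.
- D. Mosk-Aoyama, D. Shah. Fast distributed algorithms for computing separable functions. *IEEE Trans. Inf. Theory*, 2008.
- A. Nedić, A. Olshevsky. Distributed optimization over time-varying directed graphs. *IEEE Trans. Autom. Control*, 2015.
- A. Nedić, A. Olshevsky, A. Ozdaglar, J. Tsitsiklis. On distributed averaging algorithms and quantization effects. *IEEE Trans. Autom. Control*, 2009.
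- A. Olshevsky. Linear time average consensus and distributed optimization on fixed graphs. *SIAM J. Control Optim.*, 2017.
- A. Olshevsky, J. Tsitsiklis. A lower bound for distributed averaging algorithms on the line graph. *IEEE Trans. Autom. Control*, 2011.
- K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. *ICML*, 2017.
- A. Tyurin. Optimality in decentralized optimization under bandwidth constraints. arXiv:2603.20735, 2026.
- A. Tyurin, P. Richtárik. On the optimal time complexities in decentralized stochastic asynchronous optimization. *NeurIPS*, 2024.
- Y. Zhao, H. Yu, B. Chen. Near-optimal communication-time tradeoff in fault-tolerant computation of aggregate functions. *PODC*, 2014.

## A Proof of Theorem 1: exact sums

### A.1 Merging and phases

**Lemma 1.** *For any $H,H'\in\mathbb Z_Q^{\ell\times n}$, some $\gamma\in\mathbb F$ satisfies $\operatorname{supp}(H+M_\gamma H')=\operatorname{supp}H\cup\operatorname{supp}H'$.*

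*Proof.* Reduce column $v$ of each matrix modulo 2, obtaining $h_v,h'_v\in\mathbb F$. The new column reduces to $h_v+\gamma h'_v$. If $h'_v=0$, it is unchanged. If $h'_v\ne0$, it vanishes for exactly one $\gamma$. At most $n<|\mathbb F|$ values of $\gamma$ are therefore excluded. ∎

By Lemma 1, a node $v$ belongs to the support of a phase-$r$ header exactly when a chain of phase-$r$ merges leads from $v$ to that header. Node 1 thus leaves phase $r$ only after every node has entered it. No node is ever ahead of node 1, so **no node skips a phase**.

Let $c^r$ be the feedback chosen at the end of phase $r$. Since every node applies every feedback once, the residual of node $v$ in phase $r$ is
$$z_v^r=x_v\prod_{j<r}(1-c_v^j).$$
Let $Z^r$ be the matrix with rows $(z_v^r)^\top$. Every phase-$r$ message satisfies $Y=HZ^r$, since this holds on entry and is preserved by merging.

### A.2 Correctness

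In phase $r$, step 4 adds $Y^\top a=\sum_vc_v^rz_v^r$ to $s$. Let $s^r$ be the resulting value. By induction,
$$s^r+\sum_vz_v^{r+1}\equiv\sum_vx_v\pmod Q.\tag{1}$$

Each odd $c_v^j$ contributes an even factor to the residual of $v$. After phase $r$, the vector $z_v^{r+1}$ is therefore divisible by $2^{\lambda_v}$.

Put $\Phi=\sum_v2^{-\lambda_v}$. When step 4 is executed, every column of $H$ is nonzero modulo 2. For uniformly random $a$, each coordinate of $H^\top a$ is then odd with probability $1/2$. For the maximizing $a$, the odd coordinates thus carry at least half of $\Phi$. Their terms are halved, so $\Phi$ is multiplied by at most $3/4$.

Initially $\Phi=n<2^\ell$. Since $(3/4)^{10}<2^{-4}$, after $10\ell$ phases we have $\Phi<2^{-3\ell}$. Every $\lambda_v$ then exceeds $3\ell$, and all residuals vanish modulo $Q$.

By (1), $s\equiv\sum_vx_v$. The entries of this sum have absolute value below $n2^\ell<Q/2$, so step 5 recovers it exactly.

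### A.3 Time and size

Suppose that node 1 enters phase $r$. Unless it leaves the phase sooner, all nodes are in phase $r$ after one flood. The next flood contains a journey from each node to node 1, and supports only grow along these journeys. A phase therefore lasts at most two floods. One further flood distributes the result, for a total of $20\ell+1$.

For longer entries, write each integer in base $2^\ell$, with all digits carrying the sign of the integer. Apply the algorithm to the resulting vectors of length $d\lceil w/\ell\rceil$, and recombine the digit sums. Missing high digits count as zero, so $w$ need not be known.

The payload has $3\ell^2d\lceil w/\ell\rceil=O(d(w+\ell)\ell)$ bits, and the header has $3\ell^2n$ bits. The other variables are smaller.

With $k$ known sources, we keep only their $k$ columns. The other nodes enter each phase with $H=0$ and $Y=0$, and it does not matter if they skip phases. The proof is otherwise unchanged.

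### A.4 Repeated sums

A node whose input is not ready relays phase-1 messages, and merges in $(e_1e_v^\top,e_1x_v^\top)$ once it is ready. The sum then finishes within $20\ell+1$ floods after the last input becomes available.

For successive sums, each message carries the index of the current sum and the result of the previous one. No sum finishes without every node, so no node misses a result. ∎

## B Proof of Theorem 2: lower bounds

Both parts use a hub $o$, two relays $u,u'$ and $m=n-3$ leaves. The hub and the relays have zero inputs. Block $t$ of the execution has three steps:

1. The hub's message is delivered to all nodes.
2. The leaves of a set $X_t$ are heard by $u$, and those of a set $X'_t$ by $u'$. The two sets cover all leaves.
3. Both relays are heard by the hub.

Any two consecutive blocks form a flood. It suffices to bound the number $T$ of blocks that the hub needs.

### B.1 Linear protocols

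In each block, place each leaf independently in $X_t$ only, in $X'_t$ only, or in both, with equal probabilities. Identify each stored vector with its list of coefficients on the leaves, an element of $\mathcal A^m$.

Let $\mathcal M_t$ be the module generated by the vectors that the relays store at the end of step 2 in blocks $1,\dots,t$, with $\mathcal M_0=0$. After block $t$, the hub's vectors lie in $\mathcal M_t$. During block $t$, the vectors of leaf $i$ lie in $\mathcal M_{t-1}+\mathcal Ae_i$.

Modulo $\mathcal M_{t-1}$, the $j$-th vector of $u$ therefore equals a vector $\alpha_{t,j}$ supported on $X_t$. This vector depends only on $X_t$ and the earlier blocks. The same holds for $u'$, with vectors $\alpha'_{t,j}$ supported on $X'_t$. If the hub succeeds after $T$ blocks, then $\mathbf 1$ is a combination of these $2Tp$ vectors.

Fix one of the $|\mathcal A|^{2Tp}$ choices of scalars for such a combination. Let $\alpha_t$ and $\alpha'_t$ be the resulting contributions of the two relays in block $t$, and put
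$$r_t=\mathbf 1-\sum_{j\le t}(\alpha_j+\alpha'_j).$$
Condition on the blocks before $t$. Let $S$ be the set of nonzero coordinates of $r_{t-1}$, and let $k=|S|$.

**Claim.** *With probability at least $1-3e^{-k/80}$, the vector $r_t$ has at least $k/40$ nonzero coordinates.*

To prove this, let $E=\{i\in S\cap X_t:\alpha_t(i)\ne r_{t-1}(i)\}$, and define $E'$ in the same way for $u'$.

The set $E$ is determined by $X_t$. Given $X_t$, each element of $E$ lies outside $X'_t$ independently with probability $1/2$, and it then remains nonzero in $r_t$. If $|E|\ge k/10$, Hoeffding's inequality gives at least $k/40$ such coordinates, except with probability $e^{-k/80}$. The same argument applies to $E'$.

Hoeffding's inequality also gives $|S\cap X_t\cap X'_t|\ge k/4$, except with probability $e^{-k/72}$. If $|E|$ and $|E'|$ are both below $k/10$, then at least $k/20$ of these coordinates satisfy $\alpha_t(i)=\alpha'_t(i)=r_{t-1}(i)$. For them, $r_t(i)=-r_{t-1}(i)\ne0$. This proves the claim.

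Applying the claim in each block gives $\mathbb P(r_T=0)\le3T\exp(-m40^{-T}/80)$. A union bound over the scalars shows that the protocol fails on some execution whenever
$$m40^{-T}/80>2Tp\ln|\mathcal A|+\ln(3T).$$
For large $N$, this holds with $T$ equal to a small constant times $\log N$. ∎

### B.2 Message size

We use a cycle promise, following Chen et al. (2014) and Zhao et al. (2014), and the polynomial argument of Blokhuis (1993).

Suppose that messages have at most $M$ bits. The *transcript* is the list of the $2T$ messages received by the hub. It takes at most $2^{2T(M+1)}$ values and determines the hub's output. Varying the input of a single leaf gives $2T(M+1)\ge d$.

For the bound in $n$, we use one coordinate and repeat the same block. Take $x,y\in\mathbb F_3^m$ with $y-x\in\{0,1\}^m$, and define an instance as follows.

| $(x_i,y_i)$ | $(0,0)$ | $(0,1)$ | $(1,1)$ | $(1,2)$ | $(2,2)$ | $(2,0)$ |
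|---|---|---|---|---|---|---|
| Leaf $i$ is heard by | both | $u$ | $u$ | both | $u'$ | $u'$ |
| Input of leaf $i$ | 0 | 0 | 1 | 1 | 1 | 0 |

The vector $x$ determines the leaves heard by $u$ and their inputs. The vector $y$ does the same for $u'$. Leaves hear only the hub. By induction on the blocks, if $(x,x)$ and $(y,y)$ have the same transcript, then $(x,y)$ has that transcript too.

Suppose in addition that $x\ne y$ and that each symbol occurs equally often in $x$ and in $y$. The pairs $(0,1)$, $(1,2)$ and $(2,0)$ then occur the same number $j\ge1$ of times. The sum for $(x,y)$ is smaller by $j$ than the sum for $(x,x)$, so the hub errs on one of them.

Now partition $\mathbb F_3^m$ according to the transcript of $(x,x)$ and the symbol counts of $x$. We have shown that no class contains distinct $x,y$ with $y-x\in\{0,1\}^m$.

Within a class, the polynomial $P_x(y)=\prod_i(y_i-x_i-2)$ is therefore nonzero at $y=x$ and zero at every other member. These multilinear polynomials are linearly independent, so each class has at most $2^m$ members. Hence
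$$3^m\le2^m(m+1)^2\,2^{2T(M+1)},$$
and $T(M+1)=\Omega(n)$. ∎

## C Proof of Theorem 3: strongly convex case

We use a loopless form of Katyusha (Allen-Zhu, 2017; Kovalev et al., 2020). We give its analysis in full, in order to include rounding.

### C.1 The iteration

Set $b=2\ell$, $\beta=1/\ell$, $\alpha=\min(\beta,\kappa^{-1/2})$ and $\delta^2=\varepsilon L\alpha/d$. All nodes keep identical vectors $y,z,u$, initially equal to $x^0$.

Node $v$ stores $h_v$, the point of $\delta\mathbb Z^d$ nearest to $\nabla f_v(u)$. The average $\bar h=\frac1n\sum_vh_v$ is computed exactly by Theorem 1.

In each iteration, node 1 draws independent uniform labels $v_1,\dots,v_b$. Let $\mathcal Q$ denote independent unbiased rounding to $\delta\mathbb Z^d$, which has variance at most $d\delta^2/4$. The update is
$$\begin{aligned}
x&=\alpha z+\beta u+(1-\alpha-\beta)y,\\
g&=\bar h+\frac1b\sum_{j=1}^b\mathcal Q\big(\nabla f_{v_j}(x)-h_{v_j}\big),\\
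z^+&=\arg\min_{z'}\Big\{\langle g,z'\rangle+\frac\mu2\|z'-x\|^2+L\alpha\|z'-z\|^2\Big\},\\
y^+&=x+\alpha(z^+-z).
\end{aligned}$$
With probability $\beta$, we set $u^+=y$ and recompute the $h_v$ and $\bar h$. Otherwise $u^+=u$.

**Communication.** Node 1 floods the sampled labels, together with the previous iteration's sum of rounded vectors and its coin toss. Every node can then reproduce the previous update.

Messages also carry the requested vectors seen so far, and a bit vector of the nodes that have read the request. Receivers take unions. Node 1 waits for all $b$ vectors and all $n$ bits, so the adversary cannot bias $g$.

This takes time at most $2D+\tau$. Recomputing $\bar h$ takes time $O(\ell D+\tau)$ and happens with probability $1/\ell$. The expected time per iteration is thus $O(D+\tau)$.

### C.2 Convergence

Write $\xi=g-\nabla f(x)$ and $\mathcal D=f(u)-f(x)-\langle\nabla f(x),u-x\rangle$. Expectations in this subsection are conditional on the past until we unroll the recursion.

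Since $\bar h$ is exact, $\mathbb E\xi=0$. Smoothness and convexity give $\frac1n\sum_v\|\nabla f_v(x)-\nabla f_v(u)\|^2\le2L\mathcal D$. Since $\|h_v-\nabla f_v(u)\|^2\le d\delta^2/4$, we obtain
$$\frac{\mathbb E\|\xi\|^2}{2L}\le\frac{4L\mathcal D+d\delta^2}{2Lb}\le\beta\mathcal D+\frac{\alpha\varepsilon}8.\tag{2}$$

Smoothness and Young's inequality give
$$f(y^+)\le f(x)+\alpha\langle g,z^+-z\rangle+L\alpha^2\|z^+-z\|^2+\frac{\|\xi\|^2}{2L}.$$
Put $A=L\alpha^2+\alpha\mu/2$. The problem defining $z^+$ is strongly convex. Comparing its values at $z^+$ and $x^*$ yields
$$f(y^+)+A\|z^+-x^*\|^2\le f(x)+\alpha\langle g,x^*-z\rangle+\frac{\alpha\mu}2\|x-x^*\|^2+L\alpha^2\|z-x^*\|^2+\frac{\|\xi\|^2}{2L}.$$

We take expectations and use the identity
$$\alpha(x^*-z)=\alpha(x^*-x)+\beta(u-x)+(1-\alpha-\beta)(y-x).$$
Apply strong convexity to the first term, the definition of $\mathcal D$ to the second, and convexity to the third. The resulting $-\beta\mathcal D$ cancels the corresponding term in (2). With $F=f-f^*$, we get
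$$\mathbb E\big[F(y^+)+A\|z^+-x^*\|^2\big]\le\beta F(u)+(1-\alpha-\beta)F(y)+L\alpha^2\|z-x^*\|^2+\frac{\alpha\varepsilon}8.$$

Let $\eta=1+\alpha/(2\beta)\le3/2$, and define $\Psi=F(y)+\eta F(u)+A\|z-x^*\|^2$. Since $\mathbb EF(u^+)=(1-\beta)F(u)+\beta F(y)$,
$$\mathbb E\Psi^+\le\Big(1-\frac\alpha2\Big)F(y)+\Big(\eta-\frac\alpha2\Big)F(u)+L\alpha^2\|z-x^*\|^2+\frac{\alpha\varepsilon}8.$$
As $\alpha^2\le\mu/L$, we have $L\alpha^2/A\le(1+\alpha/2)^{-1}\le1-\alpha/3$. Hence
$$\mathbb E\Psi^+\le(1-\alpha/3)\Psi+\alpha\varepsilon/8.$$

Initially $\Psi\le5.5\Delta$, because $A\le3\mu/2$ and $\mu\|x^0-x^*\|^2\le2\Delta$. After $\lceil3\alpha^{-1}\ln(11\Delta/\varepsilon)\rceil$ iterations, $\mathbb EF(y)\le\varepsilon/2+3\varepsilon/8\le\varepsilon$.

Finally, $\alpha^{-1}=\max(\ell,\sqrt\kappa)$. The total time, including the first computation of $\bar h$, is therefore as stated. ∎

## D Proof of Theorem 4: stochastic case

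All nodes run the same sequential method, using a common gradient estimator built as follows.

In the heterogeneous setting, each node computes $\lceil B/n\rceil$ gradients at the current point.

In the homogeneous setting, nodes compute continuously and flood their counts, capped at $B$ and merged by entrywise maximum. Once the counts seen by node 1 total at least $B$, it starts a sum. On learning this, each node contributes all the gradients it has finished at the current point, together with their number. These numbers depend only on the timing, so they are independent of the samples.

In both settings, each node rounds the sum of its gradients without bias, with $\delta=\sigma/\sqrt{nd}$. The exact total is divided by the number of gradients, which is at least $B$. The resulting estimator is unbiased, with variance at most
$$s^2=\frac{\sigma^2}B+\frac{nd\delta^2}{4B^2}\le\frac{2\sigma^2}B.$$
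By Theorem 1, all nodes obtain it in time $O(D\log n+t(B))$.

**Non-convex case.** SGD with stepsize $1/L$ satisfies
$$\mathbb Ef(x^{k+1})\le\mathbb Ef(x^k)-\frac{\mathbb E\|\nabla f(x^k)\|^2}{2L}+\frac{s^2}{2L}.$$
For a uniformly chosen iterate among the first $K$, this gives $\mathbb E\|\nabla f(\hat x)\|^2\le2L\Delta/K+s^2\le\varepsilon$.

**Convex case.** We use the accelerated method of Lan (2012) on the ball of radius $R$ around $x^0$. For a convex $L$-smooth function and an unbiased oracle of variance $s^2$, its expected error after $K$ calls is $O(LR^2/K^2+sR/\sqrt K)$. Our choices of $K$ and $B$ make this at most $\varepsilon$. ∎

## E Proof of Theorem 5: low dimension

### E.1 The protocol

Set $m=\max(2,\lceil(n^2/d)^{1/3}\rceil)$, so that $m\le n$, and set $T=m^2$. Each node has a *mobile* register, initially its input, and a *frozen* register, initially zero.

We run $O(\log n)$ stages of $T$ rounds. In each stage, the shared randomness makes every node a *sink* independently, with probability $q=\min(1,(\ln n)/m)$.

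In round $t$, a node within distance 3 of a sink sends its mobile register to the frozen register of a nearest sink. Registers are added along the way. Any other node $v$ sends its whole mobile register to one neighbor $v'$, chosen with probability
$$P_t(v,v')=\frac1{2\max(\deg v,\deg v')},$$
and keeps it with the remaining probability. These operations take a constant number of exchanges and preserve the total.

**Lemma 2.** *In each stage, any given mobile input is frozen with probability at least an absolute constant, conditionally on the earlier stages.*

Given Lemma 2, all inputs are frozen after $O(\log n)$ stages, except with probability $1/(2n)$. By Chernoff's bound, there are $O(n\log^2n/m)$ sinks in total, except with probability $1/(2n)$.

Split the sinks into groups of at most $d$, and apply Theorem 1 to each group in turn. Frozen entries have $O(w+\log n)$ bits, so the messages have the stated size. A flood takes at most $n-1$ rounds. The total number of rounds is
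$$O\Big(m^2\log n+n\log n\Big(1+\frac{n\log^2n}{md}\Big)\Big),$$
which gives the stated bound.

### E.2 Proof of Lemma 2

Let every node draw its move in every round, whether or not it is near a sink. Let $(X_t)$ be the walk that starts at the input's position and follows these moves. It is independent of the sinks of the stage. The input is frozen if $X_t$ is within distance 3 of a sink in some round $t$.

Call a node *exposed* in round $t$ if it or one of its neighbors has degree above $m$. Call the walk exposed if, in some round $t$, either $X_t$ or $X_{t+1}$ is exposed in $G_t$.

In that case, $X_t$ is within distance 2 of a node of degree above $m$. This node has a neighboring sink with probability at least $1-(1-q)^m\ge1/2$. It remains to treat walks that are not exposed.

**A Nash inequality.** Let $\Pi_t$ be the coordinate projection onto the unexposed nodes of round $t$. Take a vector $\phi\ge0$ supported on these nodes, with $\|\phi\|_1\le1$ and $\|\phi\|^2\ge2/m$.

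Put $M=\max\phi\ge\|\phi\|^2$ and $S=\{\phi>M/2\}$. Then $|S|<2/M\le m\le n$. Choose a shortest path $v_0,\dots,v_j$ from a maximizer of $\phi$ to the complement of $S$.

All neighbors of $v_0,\dots,v_{j-2}$ lie in $S$, and any node is adjacent to at most three nodes of a shortest path. The degrees of these nodes therefore total at most $3m$. The last two nodes have degree at most $m$, since $v_{j-1}$ is unexposed. Hence
$$\sum_{i<j}P_t(v_i,v_{i+1})^{-1}\le4\sum_{i\le j}\deg v_i\le20m.$$
By Cauchy–Schwarz along the path,
$$\phi^\top(I-P_t)\phi\ge\frac{(M/2)^2}{20m}\ge\frac{\|\phi\|^4}{80m}.$$
The matrix $P_t$ is symmetric and stochastic, with diagonal entries at least $1/2$. Thus $0\preceq P_t\preceq I$, and
$$\|P_t\phi\|^2\le\|\phi\|^2-\frac{\|\phi\|^4}{80m}.\tag{3}$$

**Return probabilities.** Apply $j$ of the symmetric matrices $\tilde P_t=\Pi_tP_t\Pi_t$ to a basis vector, in any order, and let $a_j$ be the squared norm of the result. By (3),
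$$a_{j+1}\le\max\Big(\frac2m,\ a_j-\frac{a_j^2}{80m}\Big).$$
Taking reciprocals gives $a_j\le80m/j$ for $1\le j\le m^2$.

Split a product of $j\ge2$ such matrices in the middle. Apply this bound to one half and to the transpose of the other. By Cauchy–Schwarz, every entry of the product is at most $240m/j$, and the same bound is trivial for $j=1$. Therefore, for $0\le s<t<T$,
$$\mathbb P(X_s=X_t,\ \text{walk not exposed})\le\frac{240m}{t-s}.$$

**Range of the walk.** Let $J$ be the number of pairs $(s,t)\in\{0,\dots,T-1\}^2$ with $X_s=X_t$. Summing the last bound gives
$$\mathbb E\big[J\,\mathbf 1_{\text{not exposed}}\big]=O(Tm\log m).$$
By Markov's inequality, with probability at least $1/2$, either the walk is exposed or $J=O(Tm\log m)$.

In the second case, Cauchy–Schwarz shows that the walk visits at least $T^2/J=\Omega(m/\log m)$ distinct nodes. Since $q=\min(1,(\ln n)/m)$ and $m\le n$, one of them is a sink with probability at least an absolute constant. This proves Lemma 2, and with it Theorem 5. ∎
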